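\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bB}{\mathbf B}
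\newcommand{\bE}{\mathbf E}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\EAb}{E\mathcal{A}b}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\title{Rational equivariant elliptic cohomology of $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute rational $G$-equivariant elliptic cohomology of every finite $G$-complex $X$, for every compact Lie group $G$. The answer is an explicit subring of the ordinary cohomology of the orbit space of commuting pairs in $G$ with a common fixed point in $X$. It does not depend on the elliptic curve, and it is a sum of Bredon cohomology groups. Thus elliptic cohomology has an equivariant Chern character for all compact Lie groups, although $K$-theory has none even for the circle. We also find the algebraic model of the theory of Lurie and Gepner--Meier for tori of any rank. In ranks one and two this identifies it with the theories studied by Greenlees and Barucco.
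\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
A rational cohomology theory on spaces is determined by its coefficients: the Chern character splits it into copies of ordinary cohomology. For a finite group $G$ the same is true equivariantly, with Bredon cohomology in place of ordinary cohomology \cite{Lueck}. For theories attached to one dimensional algebraic groups the splitting is very concrete. Complexified $K$-theory of a $G$-space is assembled from the fixed sets of the elements of $G$ \cite{AS}, and elliptic cohomology from the fixed sets of commuting pairs \cite{HKR}, \cite{Devoto}, \cite{EllIII}.

For groups of positive dimension there is no such principle. Haeberly showed that circle-equivariant $K$-theory has no Chern character with values in Bredon cohomology \cite{Hae}. Equivariant elliptic cohomology is defined for all compact Lie groups by work of Lurie and of Gepner and Meier \cite{GM}. Over $\C$ it has long been understood as a sheaf with explicit stalks on the moduli space of commuting pairs \cite{Groj}, \cite{GKV}, \cite{BT}. The cohomology groups, however, are derived global sections over a projective variety, and they have been computed one family at a time. Examples are the point for tori \cite{GM}, representation spheres in ranks one and two \cite{GrEll}, \cite{BaT2}, and the projective spaces $\CP(V)$ of representations of the circle \cite{BaCP}.

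We compute these groups rationally for all $G$ and all finite $G$-complexes. For a $G$-space $X$ put
\[
\cM_G(X)=\{(g,h,x)\in G\times G\times X\mid gh=hg,\ gx=hx=x\}/G,
\]
where $G$ acts on itself by conjugation. This is the ordinary orbit space, not the homotopy quotient. It has self-maps $\Psi_m[g,h,x]=[g^m,h,x]$. Write $\Ell_G^*$ for the Gepner--Meier theory of a complex elliptic curve $\cC$, with non-equivariant coefficients $\C[\beta^{\pm1}]$. Write $\TMF^*_{\Q,G}$ for the theory of the universal elliptic curve in characteristic zero.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex. For all sufficiently divisible integers $N$ the following hold.
\begin{enumerate}
\item The subring of $H^*(\cM_G(X);\Q)$ fixed by $\Psi_m$ is the same for all $m>1$ with $m\equiv1\pmod N$. Denote it by $H^*(\cM_G(X))^\Psi$. For every elliptic curve over $\C$ there is an isomorphism of graded rings, natural in $X$,
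\[
\Ell_G^*(X)\cong\C[\beta^{\pm1}]\otimes H^*(\cM_G(X))^\Psi .
\]
\item Let $\cH^j$ be the coefficient system $G/H\mapsto H^j(\cM_H(\pt))^\Psi$. There is a natural isomorphism with Bredon cohomology
\[
\Ell_G^n(X)\cong\bigoplus_{p+j\equiv n\ (2)}\C\otimes H^p_G(X;\cH^j),
\]
and the equivariant Atiyah--Hirzebruch spectral sequence collapses at $E_2$.
\item Let $MF_k(N)$ be the rational weakly holomorphic modular forms of weight $k$ and full level $N$. Then $GL_2(\Z/N)$ acts on $H^p_G(X;\cH^j)$, and
\[
\TMF^n_{\Q,G}(X)\cong\bigoplus_{p-j-2k=n}\big(MF_k(N)\otimes H^p_G(X;\cH^j)\big)^{GL_2(\Z/N)}.
\]
\end{enumerate}
\end{theorem}

The coefficients are explicit. For an abelian group $A$ with character group $A^*$,
\begin{equation}\label{eq:Hj}
\cH^j(A)=\Q^{\pi_0(A)^2}\otimes\Lambda^jA^*_\Q ,
\end{equation}
and the general case is \eqref{eq:coeff}. For finite $G$ the map $\Psi_m$ is the identity, and we recover the character formulas cited above. As far as we know the theorem is new for groups of positive dimension, including the circle. There it gives a closed formula for all actions (Corollary \ref{cor:circle}), from which the main theorem of \cite{BaCP} follows in a few lines.

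Two consequences are immediate. The ring $\Ell_G^*(X)$ is independent of the curve, and it has $\C[\beta^{\pm1}]\otimes H^*(X/G)$ as a natural retract. The restriction to spaces is necessary: we exhibit a finite circle-equivariant spectrum whose elliptic cohomology detects whether $j(\cC)=0$ (Proposition \ref{prop:sharp}).

\subsection{Algebraic models}
The computations of \cite{GrEll}, \cite{BaT2} and \cite{BaCP} concern theories that are defined differently. For a torus $T$, Greenlees constructed an abelian category $\cA(T)$ and a homology functor $\pi_*^\cA$ on rational $T$-spectra \cite{GrI}, and Greenlees and Shipley showed that $\cA(T)$ models rational $T$-spectra \cite{GS}. In ranks one and two, elliptic cohomology was built by writing down an object $E\cC_T$ of $\cA(T)$. The introduction of \cite{BaT2} raises the problems of treating higher ranks and of comparing with the Lurie--Gepner--Meier spectrum $\Ell_T$. It also reports unpublished work of Gepner and Greenlees on the comparison for the circle.

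The formula defining $E\cC_T$ makes sense in every rank (Definition \ref{def:EC}), and we prove the following.

\begin{theorem}\label{thm:model}
Let $T$ be a torus of rank $r\ge1$.
\begin{enumerate}
\item There is an isomorphism $\pi_*^\cA(\Ell_T)\cong E\cC_T$ in $\cA(T)$.
\item If $r\le2$, every rational $T$-spectrum $Z$ with $\pi_*^\cA(Z)\cong E\cC_T$ is equivalent to $\Ell_T$.
\end{enumerate}
\end{theorem}

Part (2) covers the theory of \cite{BaT2}, and Greenlees's theory in the logarithmic coordinates of \cite[\S3]{BaCP}. So Theorem \ref{thm:main} computes both. For $r\ge3$ we identify the object $\pi_*^\cA(\Ell_T)$, but we do not prove that $\Ell_T$ is formal as a differential graded object. Cousin complexes in $\cA(T)$, the main tool of \cite{BaT2}, are studied in \cite{GrVII}; our proof does not use them.

\subsection{The method of this paper}
Elliptic cohomology of all $G$-spaces is determined by one functor $\Gamma$ on the global orbit category $\Glo$ of compact abelian Lie groups. Its value at $A$ is the ring spectrum of functions on $\Hom(A^*,\cC)$. The higher morphisms of $\Glo$ encode the Euler classes, and they are the source of the differentials in $K$-theory. For an elliptic curve they act trivially after taking global sections, because the only new class in $\Gamma(\T)$ has odd degree.

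\begin{theorem}\label{thm:formal}
Let $\Gamma$ be a functor from $\Glo^{\mathrm{op}}$ to rational $E_\infty$-rings, with $\pi_*\Gamma(1)$ concentrated in even degrees. Let $\sigma\in\pi_d\Gamma(\T)$ with $d$ odd, and suppose that $\pi_*\Gamma(A\times\T)$ is free over $\pi_*\Gamma(A)$ on $1$ and $\sigma$, for every $A$. Then there is an equivalence of functors on $\Glo^{\mathrm{op}}$
\[
\Gamma(\pi_0A)\otimes\Sym(\Sigma^dA^*_\Q)\xrightarrow{\ \simeq\ }\Gamma(A).
\]
\end{theorem}

This turns $\Ell_G$ into Bredon cohomology with abelian isotropy. A transfer argument then compares the result with $\cM_G(X)$. For Theorem \ref{thm:model} we compute directly in codimension one. The remaining subgroups are handled by a Hartogs argument, based on the fact that inflation splits restriction to a subtorus.

\subsection{Outline of the paper}
Section \ref{sec:comp} proves Theorem \ref{thm:main}, assuming the results of Sections \ref{sec:map} and \ref{sec:pairs}. Section \ref{sec:circle} specializes to the circle. Section \ref{sec:map} proves Theorem \ref{thm:formal}, and Section \ref{sec:pairs} studies $\cM_G(X)$. Section \ref{sec:model} proves Theorem \ref{thm:model}. The Appendix collects what we use about $\cA(T)$.

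\subsection{Notation and conventions}
Spectra are rational. Ordinary cohomology, the cochain algebra $C^*$ and unadorned tensor products are over $\Q$. Limits of spectra are homotopy limits. Subgroups are closed, $\T$ is the circle, $z$ is its standard character, and $C_m\subset\T$ has order $m$. We write $A^*_\Q=A^*\otimes\Q$, and $\Q^S$ for the functions on a finite set $S$. The free $E_\infty$-algebra is $\Sym$. For odd $d$ and a vector space $V$ we have $\Sym(\Sigma^dV)\simeq\bigoplus_j\Sigma^{jd}\Lambda^jV$ naturally.

The objects of the $\infty$-category $\Glo$ are the stacks $\bB A$, for $A$ a compact abelian Lie group, and $\Map(\bB A,\bB B)\simeq\Hom(A,B)\times BB$ \cite[\S2]{GM}. Its homotopy category is the ordinary category of these groups, so functors on the latter give functors on $\Glo$. We write $\Gamma(A)$ for $\Gamma(\bB A)$.

We fix an $E_\infty$-ring $R$ with $\pi_*R=\C[\beta^{\pm1}]$, $|\beta|=2$, and an oriented spectral elliptic curve $\bE$ over $R$ with underlying curve $\cC$ \cite{EllII}. One example is the constant curve, oriented by a non-zero tangent vector. The results hold for any choice.

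\section{Elliptic cohomology of a $G$-space}\label{sec:comp}
\subsection{The theory}
Gepner and Meier make $\bB A\mapsto\bE_A=\Hom(A^*,\bE)$ into a functor on $\Glo$. Let $\Gamma(A)$ be the global sections of the structure sheaf of $\bE_A$. For any functor $\mathsf F$ from $\Glo^{\mathrm{op}}$ to spectra or $E_\infty$-rings, set
\begin{equation}\label{eq:kan}
\mathsf F_G(X)=\lim_{G/A\to X}\mathsf F(A),
\end{equation}
the limit over $G$-maps from orbits with abelian isotropy. Then $\Ell_G^n(X)=\pi_{-n}\Gamma_G(X)$. In \cite{GM} the limit runs over all maps from a stack $\bB A$ to the quotient stack of $X$. Dividing $A$ by the kernel shows that the injective maps, which are those in \eqref{eq:kan}, are cofinal. The theory $\TMF_{\Q,G}$ is defined in the same way from the universal oriented curve over the rational moduli stack.

Let $\EAb$ be the universal space for the family of abelian subgroups of $G$, and put $\hat X=X\times\EAb$. The functor $\mathsf F_G$ takes homotopy colimits to limits and inverts $\hat X\to X$. If $M$ takes values in vector spaces, then $\pi_{-p}M_G(X)$ is the Bredon cohomology $H^p_G(\hat X;M)$.

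Embed $G$ in some $U(l)$, let $\Fl$ be the full flag manifold of $\C^l$, and let $\Fl^{*n}$ be its $n$-fold join. Put $X_n=X\times\Fl^{*n}$.

\begin{lemma}\label{lem:finite}
Let $X$ be a finite $G$-CW complex. Each $X_n$ is $G$-homotopy equivalent to a finite complex, from which $\hat X$ is obtained, up to homotopy, by attaching cells of dimension at least $n$. There is an integer $N$ such that all the $X_n$, and $\hat X$, can be built from cells $G/A\times D^k$ with $A$ abelian and $N\pi_0A=0$.
\end{lemma}
\begin{proof}
A subgroup $K$ fixes a flag if and only if it is abelian. In that case $(\Fl^{*n})^K=(\Fl^K)^{*n}$ is $(n-2)$-connected. So the infinite join is $\EAb$, and $X_n\to\hat X$ is $(n-1)$-connected on all fixed sets.

The space $X_n$ is glued from finitely many products of a disc with a closed $G$-manifold $G/H\times\Fl^k$, where $k\geq 1$ and $G/H$ is an orbit of $X$. Such manifolds are finite $G$-CW complexes \cite{Illman}. The stabilizer in $U(l)$ of a point of $\Fl^k$ is conjugate to one of the finitely many tori $T'$ obtained by equating some diagonal entries. Hence all the isotropy groups, for all $n$, occur in the finitely many closed manifolds $G/H\times U(l)/T'$. They therefore form finitely many conjugacy classes. Finally $\hat X$ is the telescope of the $X_n$.
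\end{proof}

From now on $N\geq 3$ is any integer as in Lemma \ref{lem:finite}.

\subsection{The computation}
We have $\cM_G(G/H)=\cM_H(\pt)$, and this is $A\times A$ when $H=A$ is abelian. In Section \ref{sec:pairs} we prove the following.

\begin{theorem}\label{thm:pairs}
For a finite $G$-CW complex $X$ the space $\cM_G(X)$ has the homotopy type of a finite complex, and restriction to orbits is an equivalence
\[
C^*(\cM_G(X))\xrightarrow{\ \simeq\ }\lim_{G/A\to X}C^*(A\times A).
\]
Moreover, for every compact Lie group $H$ the map $H^*(\cM_H(\pt))\to\prod_AH^*(A\times A)$ is injective, where $A$ runs over the abelian subgroups of $H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For abelian $A$ define $\cH^j(A)$ by \eqref{eq:Hj}, and put
\[
\cH^{i,j}(A)=\Lambda^iA^*_\Q\otimes\cH^j(A),\qquad
\cH(A)=\Q^{\pi_0(A)^2}\otimes\Sym(\Sigma^{-1}A^*_\Q).
\]

\emph{Step 1: the cohomology of $\cM_G(X)$.} Let $B$ be a compact abelian Lie group. The topological abelian group $\Map(B,\T)$ represents the connective cover of $\Sigma C^*(B;\Z)$. So the inclusion of $B^*$ gives a natural map $\Sigma^{-1}B^*_\Q\to C^*(B)$. Together with $B\to\pi_0B$ it gives a natural map of algebras
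\[
\Q^{\pi_0B}\otimes\Sym(\Sigma^{-1}B^*_\Q)\longrightarrow C^*(B),
\]
which is an equivalence by the K\"unneth theorem. For $B=A\times A$ the source is $\Sym(\Sigma^{-1}A^*_\Q)\otimes\cH(A)$, where the first factor comes from the first copy of $A$. Theorem \ref{thm:pairs} now gives
\begin{equation}\label{eq:decomp}
H^n(\cM_G(X))\cong\bigoplus_{p+i+j=n}H^p_G(\hat X;\cH^{i,j}).
\end{equation}
The summands with $i=0$ form the subring $\pi_{-*}\cH_G(X)$.

The map $\Psi_m$ is induced by the natural endomorphism $(a,b)\mapsto(a^m,b)$ of $A\times A$. If $m\equiv1\pmod N$ and $N\pi_0A=0$, this is the identity on $\pi_0(A)^2$, so it acts on $\cH^{i,j}(A)$ by $m^i$. By Lemma \ref{lem:finite} it acts by $m^i$ on $H^p_G(\hat X;\cH^{i,j})$. For $m>1$ its fixed subring is therefore
\begin{equation}\label{eq:psi}
H^*(\cM_G(X))^\Psi=\pi_{-*}\cH_G(X)=\bigoplus_{p+j=*}H^p_G(\hat X;\cH^j).
\end{equation}

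\emph{Step 2: the dimension axiom.} The decomposition \eqref{eq:decomp} is natural, and for an orbit with abelian isotropy only $p=0$ occurs. By the injectivity in Theorem \ref{thm:pairs}, only $p=0$ occurs for any orbit $G/H$. So the cohomology theory $X\mapsto H^*_G(\hat X;\cH^j)$ satisfies the dimension axiom, and by \eqref{eq:psi} its value on $G/H$ is $H^j(\cM_H(\pt))^\Psi$. Hence
\begin{equation}\label{eq:bredon}
H^p_G(\hat X;\cH^j)\cong H^p_G(X;\cH^j),
\end{equation}
with the coefficient system of the statement.

\emph{Step 3: changing coefficients.} For any rational spectrum $R'$ the natural map
\begin{equation}\label{eq:scalars}
R'\otimes(\cH^j)_G(X)\longrightarrow(R'\otimes\cH^j)_G(X)
\end{equation}
is an equivalence. Indeed, $R'\otimes\cH^j$ is the product of the functors $\Sigma^k(\pi_kR'\otimes\cH^j)$. So the homotopy groups of the target are products over $p$ of groups $H^p_G(\hat X;\pi_kR'\otimes\cH^j)$. Each of these can be computed on the finite complex $X_{p+2}$, so it equals $\pi_kR'\otimes H^p_G(\hat X;\cH^j)$. By \eqref{eq:bredon} it vanishes for $p>\dim X$, so the products are finite. Note also that only $j\le\dim G$ occurs.

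\emph{Step 4: a complex curve.} The groups $H^0(\cC,\cO)$ and $H^1(\cC,\cO)$ are one dimensional. So $\pi_*\Gamma(\T)$ is free over $\pi_*R$ on $1$ and a class $\sigma$ of degree $-1$; compare \cite[Theorem 1.1]{GM}. Since $\bE_{A\times\T}=\bE_A\times\bE$, base change gives the hypothesis of Theorem \ref{thm:formal}.

If $C$ is finite, then $\bE_C$ is finite \'etale over $R$. The $\infty$-category of finite \'etale covers is equivalent to the ordinary category of finite \'etale covers of the underlying scheme \cite[Theorem 7.5.0.6]{HA}. So the functor $\bB C\mapsto\bE_C$ on finite groups is determined, with all its coherences, by the functor $C\mapsto\Hom(C^*,\cC)$. An isomorphism of Lie groups $\cC\cong\T^2$ identifies the latter with $C\mapsto C^2$. Thus $\Gamma(C)\simeq R\otimes\Q^{C^2}$, and Theorem \ref{thm:formal} gives
\[
\Gamma\simeq R\otimes\cH
\]
as functors from $\Glo^{\mathrm{op}}$ to $E_\infty$-rings. By \eqref{eq:scalars}, $\Gamma_G(X)\simeq R\otimes\cH_G(X)$. With \eqref{eq:psi} this proves (1), and with \eqref{eq:bredon} it proves the isomorphism in (2). The right side of that isomorphism is the $E_2$-term of the Atiyah--Hirzebruch spectral sequence in total degree $n$. It is finite dimensional, so the spectral sequence collapses.

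\emph{Step 5: the universal curve.} Let $\Gamma$ now be the functor of the universal curve, with projection $f$ to the rational moduli stack. Quasi-coherent sheaves on this stack have no higher cohomology, and $\pi_{2k}\cO=\omega^k$, so $\pi_*\Gamma(1)$ is even. By Serre duality $\pi_1f_*\cO\cong\omega^{-1}\otimes\omega$ is trivial. Hence $f_*\cO$ is free on $1$ and a global class $\sigma$ of degree $1$. By base change, Theorem \ref{thm:formal} applies with $d=1$.

Let $R'$ be the ring of functions on the \'etale cover classifying a basis of the $N$-torsion. This cover is Galois with group $Q=GL_2(\Z/N)$, and $\pi_{2k}R'=MF_k(N)$, with no odd homotopy. For finite $C$ with $NC=0$, the cover $\bE_C$ is associated with the $Q$-set $\Hom(C^*,(\Z/N)^2)\cong C^2$. As in Step 4, this identification takes place in an ordinary category and so is coherent. Therefore, on the full subcategory of groups with $N\pi_0A=0$,
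\[
\Gamma(A)\simeq\Big(R'\otimes\bigoplus_j\Sigma^j\cH^j(A)\Big)^{hQ}.
\]
By Lemma \ref{lem:finite} this subcategory suffices to compute $\Gamma_G(X)=\Gamma_G(\hat X)$. It also provides the action of $Q$ on $H^p_G(\hat X;\cH^j)$. Limits commute with $(-)^{hQ}$, and rationally $\pi_*((-)^{hQ})=(\pi_*(-))^Q$. So \eqref{eq:scalars} and \eqref{eq:bredon} give (3).
\end{proof}

\begin{rem}
The operation $\Psi$ has a geometric meaning. The space $\cM_G(X)$ is rationally glued from the projective varieties $\Hom(A^*,\cC)\cong A\times A$. The summand $\C\otimes\cH^{i,j}(A)$ is naturally isomorphic to the part of their cohomology of Hodge type $(i,j)$. Elliptic cohomology is the part of type $(0,*)$.
\end{rem}

\section{The circle case}\label{sec:circle}
Let $J(m)$ be the number of elements of order exactly $m$ in $\T^2$, so that $\sum_{m\mid n}J(m)=n^2$.

\begin{corollary}\label{cor:circle}
For every finite $\T$-CW complex $X$,
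\[
\Ell_\T^*(X)\cong\C[\beta^{\pm1}]\otimes\Big(H^*(X/\T)\oplus H^{*-1}(X^\T)\oplus\bigoplus_{m\ge2}H^*(X^{C_m}/\T,X^\T)^{\oplus J(m)}\Big).
\]
\end{corollary}
\begin{proof}
The system $\cH^1$ is $\Q$ on $\T/\T$ and zero on the other orbits, so it contributes $H^{*-1}(X^\T)$. The system $\cH^0$ is the sum of the constants and of the functions on $\pi_0(A)^2$ that vanish at the identity. The constants contribute $H^*(X/\T)$.

The second summand splits over the elements $u\ne1$ of finite order in $\T^2$. If $u$ has order $m$, its piece is $\Q$ on $\T/C_n$ when $m\mid n$, and zero on all other orbits. The Bredon cochains of this piece are the cellular cochains of the pair $(X^{C_m}/\T,X^\T)$.
\end{proof}

\begin{ex}
We recover \cite[Theorem 1.1]{BaCP}. Let $X=\CP(V)$ with $V=\bigoplus_i\alpha_iz^i$ of dimension $\alpha$. Rationally $H^*(X/\T,X^\T)$ is the Borel cohomology of the pair $(X,X^\T)$. So it is the cokernel, shifted by one, of the injection
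\[
\Q[c,x]\big/\textstyle\prod_iy_i^{\alpha_i}\longrightarrow\prod_i\Q[c,x]/y_i^{\alpha_i},\qquad y_i=x+ic.
\]
Both sides are free over $\Q[c]$. Comparing the degrees of generators, the cokernel has dimension $\binom\alpha2-\sum_i\binom{\alpha_i}2=\sum_{i<j}\alpha_i\alpha_j$.

Apply this to each component of $X^{C_m}$. The group $H^*(X^{C_m}/\T,X^\T)$ is then odd, and its dimension is the sum of $\alpha_i\alpha_j$ over $i<j$ with $m\mid i-j$. Let $b=\dim H^{\mathrm{even}}(X/\T)$. By Corollary \ref{cor:circle} and the exact sequence of $(X/\T,X^\T)$,
\[
\dim\Ell^0_\T(X)=b,\qquad\dim\Ell^1_\T(X)=b+\sum_{i<j}\alpha_i\alpha_j(i-j)^2 .
\]

If $V$ is isotypic, then $b=\alpha$. Otherwise $b=1$. Indeed, $H^{2k}(X/\T)$ injects into $H^{2k}(X^\T)$. A non-zero class with $k>0$ gives a form $P$ of degree $k$ with $P\equiv a_iy_i^k\pmod{y_i^{\alpha_i}}$ for all $i$, where $a_i\ne0$ and $\alpha_i>k$ for some $i$. Then $P=a_iy_i^k$. But $P$ is divisible by $y_j$ for every other weight $j$ of $V$, which is impossible. Removing the cohomology of a fixed base point gives the reduced groups of \cite{BaCP}.
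\end{ex}

\section{Building the Chern character}\label{sec:map}
Let $\Gamma$ and $\sigma$ be as in Theorem \ref{thm:formal}. We work in the stable $\infty$-category $\mathcal D$ of functors from $\Glo^{\mathrm{op}}$ to rational spectra. A presheaf of spaces $Y$ on $\Glo$ has rational chains $\Q[Y]\in\mathcal D$. For a representable presheaf, the spectrum of maps $\Q[\bB A]\to\Gamma$ is $\Gamma(A)$. In particular the constant functor $\underline\Q=\Q[\bB1]$ corepresents evaluation at the trivial group.

\begin{lemma}\label{lem:theta}
There is a map $\theta:\Sigma^dA^*_\Q\to\Gamma(A)$ in $\mathcal D$ which, for $A=\T$, sends $z$ to $\sigma$.
\end{lemma}
\begin{proof}
The nerve of $\T$ gives a simplicial object $[s]\mapsto\bB(\T^s)$ of $\Glo$. Let $Y$ be its realization in presheaves. Then $Y(A)$ is the classifying space of the group $\Map(\bB A,\bB\T)\simeq A^*\times B\T$. It is a connected commutative H-space, and its only non-zero homotopy groups are $\pi_1=A^*$ and $\pi_3=\Z$.

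We first construct a map out of $\Q[Y]$. The spectrum of maps $\Q[Y]\to\Gamma$ is $\Tot\Gamma(\T^\bullet)$. By hypothesis, $\pi_*\Gamma(\T^s)$ is exterior over $\pi_*\Gamma(1)$ on the pullbacks $\sigma_1,\dots,\sigma_s$ of $\sigma$. By parity, $\sigma$ restricts to zero on the trivial group. So the intersection of the kernels of the codegeneracies on $\pi_*\Gamma(\T^s)$ is free on the single class $\sigma_1\cdots\sigma_s$, of degree $sd$.

The $s$-th layer of the Tot tower thus has free homotopy on one class of even degree $s(d-1)$. All layers are even, so all maps in the tower are surjective on homotopy. Hence the class $\sigma$ in the first layer lifts to a map
\[
y:\Sigma^{d-1}\Q[Y]\longrightarrow\Gamma .
\]
By construction, $y$ sends the class in $H_1(Y(\T))$ of the $1$-simplex $z$ to $\pm\sigma$. We choose the sign so that it is $\sigma$.

Next we isolate the primitive part of $\Q[Y]$. Squaring in $\T$ induces a self-map $\psi$ of $Y$ which is an H-map and multiplies both homotopy groups by $2$. The Pontryagin ring $H_*(Y(A))$ is free graded commutative on $\pi_*Y(A)\otimes\Q$, and $\psi$ acts by $2^k$ on products of $k$ generators. So $\psi-2$ is zero for $k=1$ and invertible for all other $k$.

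Let $P\in\mathcal D$ be the fibre of the map from $\Q[Y]$ to the telescope of $\psi-2$. Its homology is $\pi_*Y\otimes\Q$, namely $A^*_\Q$ in degree $1$ and the constant functor $\Q$ in degree $3$. Its Postnikov tower is therefore a cofibre sequence in $\mathcal D$
\[
\Sigma^3\underline\Q\longrightarrow P\longrightarrow\Sigma A^*_\Q .
\]
The restriction of $y$ to $\Sigma^{d-1}\Sigma^3\underline\Q$ is an element of $\pi_{d+2}\Gamma(1)$, and this group is zero because $d$ is odd. So the restriction of $y$ to $\Sigma^{d-1}P$ factors through $\Sigma^dA^*_\Q$. Any factorization is a map $\theta$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
If $C$ is finite, then $\Map(\bB\pi_0A,\bB C)\to\Map(\bB A,\bB C)$ is an equivalence. So $\bB A\mapsto\bB\pi_0A$ is left adjoint to the inclusion of the finite groups in $\Glo$. The unit of this adjunction gives a natural map of algebras $\Gamma(\pi_0A)\to\Gamma(A)$. Multiplying it with the algebra map induced by $\theta$, we obtain a natural transformation
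\[
\Gamma(\pi_0A)\otimes\Sym(\Sigma^dA^*_\Q)\longrightarrow\Gamma(A).
\]
To see that it is an equivalence, write $A\cong C\times\T^s$ with $C$ finite. By naturality, $\theta$ sends the $i$-th projection $A\to\T$ to $\sigma_i$. By hypothesis, $\pi_*\Gamma(A)$ is exterior over $\pi_*\Gamma(C)$ on these classes.
\end{proof}

\section{The space of commuting pairs}\label{sec:pairs}
We use the transfer of Oliver \cite{Oliver}, \cite{LMM}. For a compact Lie group $Z$, a subgroup $K$ and a finite $Z$-complex $Y$, it is a map $H^*(Y/K)\to H^*(Y/Z)$ whose composite with pullback is multiplication by $\chi(Z/K)$. If $K$ is a maximal torus, this Euler characteristic is non-zero, so
\begin{equation}\label{eq:oliver}
H^*(Y/Z)\longrightarrow H^*(Y/K)\quad\text{is injective.}
\end{equation}
We also use Lemma \ref{lem:components}, proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
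The functor $\cM_G$ takes compact Hausdorff $G$-spaces to compact Hausdorff spaces, and $G$-homotopies to homotopies. Attaching a cell $G/H\times D^k$ to $X$ attaches $\cM_H(\pt)\times D^k$ to $\cM_G(X)$: the comparison map is a continuous bijection of compact Hausdorff spaces. By Lemma \ref{lem:components}, $\cM_H(\pt)$ is a finite complex. So $\cM_G$ sends finite $G$-complexes to finite homotopy types and preserves finite homotopy colimits.

A map of orbits $G/A\to G/B$ with abelian isotropy induces the square of the corresponding conjugation homomorphism $A\to B$. This homomorphism is locally constant on the space of maps of orbits. So on these orbits $\cM_G$ agrees with the functor $A\mapsto A\times A$ on the homotopy category of $\Glo$. We obtain the natural map of the statement, and by induction on cells it is an equivalence when $X$ has abelian isotropy. In particular it is an equivalence for $X_n$.

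By Lemma \ref{lem:finite}, the map $X_n\to X$ induces an isomorphism on the cohomology of the target in degrees at most $n-2$. It remains to prove the same for the source.

Consider the fibre of $\cM_G(X_n)\to\cM_G(X)$ over $[g,h,x]$. Let $A$ be the closed subgroup generated by $g$ and $h$, and let $Z$ be its centralizer in the stabilizer of $x$. The fibre is $Y/Z$, where $Y=(\Fl^A)^{*n}$. Let $K$ be a maximal torus of $Z$. For every subgroup $K'\subseteq K$ the group $AK'$ is abelian, so $Y^{K'}=(\Fl^{AK'})^{*n}$ is $(n-2)$-connected. Hence $Y$ can be made $K$-contractible by attaching $K$-cells of dimension at least $n$. It follows that $\tilde H^p(Y/K)=0$ for $p\le n-2$. By \eqref{eq:oliver}, also $\tilde H^p(Y/Z)=0$ for $p\le n-2$.

The Vietoris--Begle theorem now shows that $H^p(\cM_G(X))\to H^p(\cM_G(X_n))$ is an isomorphism for $p\le n-2$. Here \v Cech and singular cohomology agree, since all the spaces are compact and have finite homotopy type. As $n$ is arbitrary, the equivalence follows.

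For the last statement, write a component of $\cM_H(\pt)$ as $\rho S^2/W$, using Lemma \ref{lem:components}. Its rational cohomology injects into that of $\rho S^2$. The latter space is a component of $A\times A$, where $A$ is the abelian subgroup generated by $\rho$ and $S$.
\end{proof}

The next lemma is in essence \cite[\S2]{BFM}. We include a proof that covers disconnected groups.

\begin{lemma}\label{lem:components}
Let $H$ be a compact Lie group. For a commuting pair $\rho=(g,h)$, let $S$ be a maximal torus of its centralizer $Z(\rho)$, and put $\rho S^2=gS\times hS$. The image of $\rho S^2$ in $\cM_H(\pt)$ is a connected component. It is the quotient of $\rho S^2$ by a finite group $W$ of affine maps. There are finitely many components.
\end{lemma}
\begin{proof}
If $\rho'\in\rho S^2$, then $S$ is a maximal torus of $Z(\rho')$, because a torus containing $S$ commutes with $\rho'$ exactly when it commutes with $\rho$. Suppose that $x$ conjugates $\rho'$ to a point $\rho''$ of another such coset $\rho_1S_1^2$. Then $xSx^{-1}$ and $S_1$ are maximal tori of $Z(\rho'')$. After multiplying $x$ by an element of $Z(\rho'')$ they are equal, and then $x$ carries $\rho S^2$ onto $\rho_1S_1^2$. So the images of two cosets are equal or disjoint. The same argument shows that the image of $\rho S^2$ is its quotient by its stabilizer $L\subseteq H$.

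The group $L$ normalizes $S$, so its identity component $L_0$ centralizes $S$. For $\xi$ in the Lie algebra of $L$, the vector $\Ad(g^{-1})\xi-\xi$ is tangent to $S$, so it is fixed by $\Ad(g)$. The kernel and image of $\Ad(g^{-1})-1$ are orthogonal for an invariant inner product, so this vector is zero. The same holds for $h$. Thus $L_0$ acts trivially, and we may take $W=\pi_0L$.

The conjugation action on $H\times H$ has finitely many orbit types. So there are finitely many pairs $(Z(\rho),S)$ up to conjugacy. Given such a pair, $g$ and $h$ lie in the centre of $Z(\rho)$, whose identity component is contained in $S$. This leaves finitely many cosets. Their images form a finite partition into closed connected sets, so they are the components.
\end{proof}

By naturality of \eqref{eq:decomp} under restriction to $A\times A$, the coefficients of Theorem \ref{thm:main} are
\begin{equation}\label{eq:coeff}
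\cH^j(H)=\bigoplus_{\rho S^2/W}(\Lambda^jS^*_\Q)^W,
\end{equation}
with one summand for each component of $\cM_H(\pt)$. For example, $\cM_{O(2)}(\pt)$ consists of $\T^2/\pm1$ and six points. So $\Ell^*_{O(2)}(\pt)$ is even, of rank $7$.

\section{The algebraic model}\label{sec:model}
\subsection{The object}
We use the notation of the Appendix. Let $T$ be a torus of rank $r\geq1$, and let $\cX=\Hom(T^*,\cC)$. A non-trivial character $\chi$ gives a map $\chi:\cX\to\cC$, whose kernel is a divisor $D_\chi$. For a representation $V$ with $V^T=0$, let $D_V$ be the sum of the divisors of its weights.

For a subgroup $K$, let $U_K$ be the complement of all the $D_\chi$ with $\chi|_K\ne1$. This is a cofiltered limit of open subschemes, and sections over it are the corresponding colimit. Put $\cK=\cO(U_T)$ and $\overline\cK=\cK[\beta^{\pm1}]$.

If characters $\chi_i$ span $T^*_\Q$ and $Z_i\subset\cC$ are finite and non-empty, then the complement of $\bigcup_i\chi_i^{-1}(Z_i)$ is affine, since it is finite over a product of affine curves. In particular $U_K$ is affine when $K\ne1$.

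For each connected subgroup $H$ of codimension one, choose a character $z_H$ with kernel $H$. Let $D_{H,j}$ be the preimage under $z_H$ of the points of exact order $j$. Let $\cO_{H,j}\subset\cK$ consist of the functions without pole along $D_{H,j}$, and let $\hat\cO_{H,j}$ be its completion along $D_{H,j}$. Let $\hat t_e$ be a logarithm of the formal group of $\cC$. Its pullback $\hat t_{H,j}\in\hat\cO_{H,j}$ along $z_H^j$ generates the ideal of $D_{H,j}$.

We have $\cO_{\cF/H}=\prod_j\Q[c_{H,j}]$, where $c_{H,j}$ is the Euler class of $z_H^j$. This ring acts on
\[
T_H=\bigoplus_{j\ge1}(\cK/\cO_{H,j})[\beta^{\pm1}],
\]
with $c_{H,j}$ acting on the $j$-th summand by $\beta^{-1}\hat t_{H,j}$. Taking principal parts defines
\[
\varphi^H:\cE_{T/H}^{-1}\cO_{\cF/H}\otimes\overline\cK\longrightarrow T_H,\qquad
(a_j)_j\otimes f\longmapsto\big([a_j(\beta^{-1}\hat t_{H,j})f]\big)_j .
\]
The map $\varphi^H$ is adjoint to a map $f_T(\overline\cK)\to f_H(T_H)$. Any given element has poles and Euler class denominators in only finitely many directions $H$, so these maps land in the direct sum.

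\begin{definition}\label{def:EC}
Let $E\cC_T$ be the kernel of $\varphi:f_T(\overline\cK)\to\bigoplus_Hf_H(T_H)$.
\end{definition}

For $r=1$ and $r=2$ this is the object described in \cite[\S3 and \S4.2]{BaCP}.

\subsection{The comparison}
We use the following result of \cite{GM} and \cite{GLP}; see also \cite[Theorem A]{LMN}. For each torus $T$ there is an exact symmetric monoidal contravariant functor from finite $T$-spectra to quasi-coherent sheaves on $\bE_T$. It sends $T/K_+$ to $\cO_{\bE_K}$ and commutes with pullback along homomorphisms of tori. Its global sections are represented by a commutative ring $T$-spectrum $\Ell_T$, which on spaces gives the theory of Section \ref{sec:comp}.

Composing with duality and extending by colimits gives a covariant symmetric monoidal functor $L_T$ on all $T$-spectra, with
\[
\pi_*^T(Z\wedge\Ell_T)=\pi_*\Gamma(\bE_T,L_TZ).
\]
If $V^T=0$, then $L_T$ sends $S^0\to S^V$ to a map inducing the inclusion $\cO[\beta^{\pm1}]\to\cO(D_V)[\beta^{\pm1}]$ on homotopy sheaves.

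Geometric $K$-fixed points are the $K$-fixed points of the smash product with $\colim_{V^K=0}S^V$. So for a $T/K$-spectrum $Z$, and the projection $q:\bE_T\to\bE_{T/K}$,
\begin{equation}\label{eq:geom}
\pi_*^{T/K}(Z\wedge\Phi^K\Ell_T)=\pi_*\Gamma(U_K,q^*L_{T/K}Z).
\end{equation}

Put $M=\pi_*^\cA(\Ell_T)$. By \eqref{eq:geom}, $\phi^TM=\overline\cK$. We need two lemmas, proved below. The first requires $\beta$ to be rescaled by a suitable complex number.

\begin{lemma}\label{lem:codim1}
For each connected subgroup $H$ of codimension one, the structure map of $M$ identifies $\phi^HM$ with $\ker\varphi^H$.
\end{lemma}

\begin{lemma}\label{lem:regular}
Let $K$ be a subgroup, and let $x\in H^2(B(T/K))$ be non-zero. Then $x$ is injective on the stalk $M_K$. If $y$ is linearly independent of $x$, then $y$ is injective on $M_K/xM_K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The identification $\phi^TM=\overline\cK$ is adjoint to a map $M\to f_T(\overline\cK)$. By Lemma \ref{lem:codim1} its composite with $\varphi$ is zero. The resulting map $\epsilon:M\to E\cC_T$ is an isomorphism on $\phi^T$ and on each $\phi^H$ in codimension one. By Lemma \ref{lem:stalks} it suffices to show that $\epsilon$ is an isomorphism on the stalk at each subgroup $K$.

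Let $\cE$ be the set of products of non-zero linear forms in $H^*(B(T/K))$. By \eqref{eq:qce}, the stalk of $f_T(\overline\cK)$ is $\cE^{-1}M_K$. Lemma \ref{lem:regular} therefore gives inclusions
\[
M_K\subseteq(E\cC_T)_K\subseteq\cE^{-1}M_K .
\]
Take $\xi\in(E\cC_T)_K$, and write $\xi=m/(x_1\cdots x_k)$ with $m\in M_K$, the $x_i$ linear and $k$ minimal. Suppose that $k\ge1$. The line $\Q x_1$ corresponds to a connected subgroup $H\supseteq K_0$ of codimension one. By \eqref{eq:qce}, inverting the linear forms outside this line turns $\epsilon_K$ into a base change of the isomorphism $\phi^H\epsilon$. So $y\xi\in M_K$ for some product $y$ of such forms. Then $ym\in x_1M_K$, and Lemma \ref{lem:regular} gives $m\in x_1M_K$. This contradicts the minimality of $k$. Hence $\xi\in M_K$, which proves (1).

For (2), an isomorphism $\pi_*^\cA(Z)\cong M$ is a class in $\Ext^{0,0}$ of the Adams spectral sequence for $[Z,\Ell_T]^T$. Its $d_2$ lies in $\Ext^{2,1}$, which vanishes because both objects are even. The later differentials vanish because $\cA(T)$ has injective dimension $r\le2$. So the isomorphism is realized by a map of spectra, and this map is an equivalence.
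\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:codim1}]
We work with the circle $T/H$, identified with $\T$ by $z_H$. Put $Y=\Phi^H\Ell_T$. Smashing $E\cF_+\to S^0\to\tilde E\cF$ with $DE\cF_+\wedge Y$ gives a long exact sequence
\[
\cdots\to\phi^HM\longrightarrow\cE_{T/H}^{-1}\cO_{\cF/H}\otimes\overline\cK\xrightarrow{\ \partial\ }\pi_*^\T(\Sigma E\cF_+\wedge Y)\to\cdots,
\]
in which the first map is the structure map. The map $\varphi^H$ is surjective, as one sees by using the idempotents of $\cO_{\cF/H}$. So it is enough to identify $\partial$ with $\varphi^H$.

We have $\Sigma E\cF_+=\colim_VS^V/S^0$ and $E\cF_+=\colim_VS(V)_+$, where $V$ runs over representations of $\T$ with $V^\T=0$. Each $U_H\cap D_V$ is affine. So \eqref{eq:geom} gives
\[
\pi_*^\T(\Sigma E\cF_+\wedge Y)=T_H,\qquad
\pi_*^\T F(E\cF_+,Y)=\prod_j\hat\cO_{H,j}[\beta^{\pm1}].
\]
In the same way, $\pi_*^\T(\tilde E\cF\wedge F(E\cF_+,Y))$ is the restricted product of the rings $\hat\cO_{H,j}[\hat t_{H,j}^{-1},\beta^{\pm1}]$, and its boundary map to $T_H$ takes principal parts.

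The ring map $DE\cF_+\wedge Y\to F(E\cF_+,Y)$ becomes an equivalence after smashing with $E\cF_+$. So $\partial$ is a ring map into the restricted product, followed by principal parts. On $\overline\cK$ this ring map expands a function along each $D_{H,j}$. It remains to find it on $\cO_{\cF/H}$.

The idempotent of the subgroups of $C_n$ cuts out $F(S(\infty z^n)_+,Y)$, whose homotopy is the completion along $\bigcup_{j\mid n}D_{H,j}$. So the ring map matches the $j$-th factors. The class $c_{H,j}$ is the $j$-th component of the pullback along $z^j$ of the generator $c\in H^2(B\T)$. Its image is therefore the pullback along $z_H^j$ of the image of $c$ in
\[
\pi_{-2}^\T F(E\T_+,\Ell_\T)=R^2(B\T)=\beta^{-1}\hat\cO_{\cC,e}.
\]
The orientation identifies the formal group of $R$ with that of $\cC$. The class $\beta c$ is a primitive coordinate on this formal group, so it is a non-zero scalar multiple of $\hat t_e$. Rescale $\beta$ so that
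\begin{equation}\label{eq:log}
c=\beta^{-1}\hat t_e .
\end{equation}
Then $c_{H,j}$ maps to $\beta^{-1}\hat t_{H,j}$, and $\partial=\varphi^H$.
\end{proof}

The use of inflation in the next proof follows Hausmann's treatment of global group laws \cite{Hausmann}.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
For a torus $S$ put $DES_+=F(ES_+,S^0)$ and $B_S=\pi_*^S(DES_+\wedge\Ell_S)$. We first prove the assertion for the $H^*(BS)$-module $B_S$.

Up to a scalar, $x$ is the Euler class of a character $\chi$ whose kernel is a subtorus $S'$. The dual of the cofibre sequence $S/S'_+\to S^0\to S^\chi$, with the Thom isomorphism for $DES_+$, gives a long exact sequence
\[
\cdots\to B_S\xrightarrow{\ x\ }B_S\xrightarrow{\ \mathrm{res}\ }B_{S'}\to\cdots .
\]
Choose a retraction $p:S\to S'$. The natural map $p^*DES'_+\to DES_+$ restricts to the identity on $S'$. Combined with pullback along $\bE_S\to\bE_{S'}$, it gives a section of the restriction map. So $x$ is injective and $B_S/x=B_{S'}$. A form $y$ independent of $x$ is non-zero on $S'$, so it is injective on $B_{S'}$ by the same argument.

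Now let $S=T/K$ and $\cG=L_S(DES_+)$. Choose a basis $\chi_1,\dots,\chi_s$ of $S^*$. Let $W\subset\Hom(S^*,\cC)$ be the affine open set where no $\chi_i$ takes a value of exact order $2$. The squaring map $S^{\chi_i}\to S^{\chi_i^2}$ is a non-equivariant rational equivalence, so it becomes an equivalence after smashing with $DES_+$. It is compatible with the maps from $S^0$, so $L_S$ sends it to the inclusion $\cO(D_{\chi_i})\to\cO(D_{\chi_i^2})$. Thus a local equation of $D_{\chi_i^2}-D_{\chi_i}$ acts invertibly on $\cG$, for every $i$. Hence $\cG$ is the pushforward of its restriction to $W$, and $B_S=\pi_*\Gamma(W,\cG)$.

The scheme $U'=U_K\cap q^{-1}W$ is affine, and it is flat over $W$ because $q$ is a surjection of abelian varieties. By \eqref{eq:stalk} and \eqref{eq:geom},
\[
M_K=\pi_*\Gamma(U',q^*\cG)=B_S\otimes_{\cO(W)}\cO(U')
\]
as $H^*(BS)$-modules. Flat base change preserves both injectivity statements.
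\end{proof}

\subsection{Dependence on the curve}
Theorem \ref{thm:main} does not extend from finite complexes to finite spectra.

\begin{proposition}\label{prop:sharp}
There is a finite rational $\T$-spectrum whose elliptic cohomology has rank $5$ over $\C[\beta^{\pm1}]$ if $j(\cC)=0$, and rank $3$ otherwise.
\end{proposition}
\begin{proof}
The cofibre $Q$ of $S^{-3z}\to S^{2z}$ is finite and free. So $Q\simeq F(E\T_+,Q)$, and $\pi_*^\T Q=c^{-2}\Q[c]/c^3\Q[c]$. The boundary of $c^{-2}$ is a map $u:S^3\to S^{-3z}$.

By \eqref{eq:log}, the Hurewicz image of $u$ in elliptic homology is $\beta^2$ times the boundary of $\hat t_e^{-2}$ under
\[
H^0\big(\cC,\cO(2e)/\cO(-3e)\big)\longrightarrow H^1(\cC,\cO(-3e)).
\]
It vanishes exactly when some function $a\wp+b$ has expansion $\hat t_e^{-2}+O(\hat t_e^3)$. Since $\wp=\hat t_e^{-2}+\frac{g_2}{20}\hat t_e^2+O(\hat t_e^4)$, this happens exactly when $g_2=0$, that is, when $j(\cC)=0$.

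The elliptic homology of $S^3$ has rank one in each parity. That of $S^{-3z}$ is odd, of rank $3$. So the elliptic homology of the cofibre of $u$ has rank $5$ if $g_2=0$, and rank $3$ otherwise. Its dual is the required spectrum.
\end{proof}

\appendix
\section{Algebraic models}
We recall from \cite{GrI} and \cite{GrII} the facts used in Section \ref{sec:model}. Let $T$ be a torus of rank $r$. For a connected subgroup $K$, put $\cO_{\cF/K}=\prod_{\tilde K}H^*(B(T/\tilde K))$, the product over the subgroups $\tilde K$ with identity component $K$. The Euler class of a character $\chi$ of $T/K$ has as its $\tilde K$-component the usual Euler class if $\chi|_{\tilde K}=1$, and $1$ otherwise. For connected $L\supseteq K$, let $\cE_{L/K}$ be the multiplicative set generated by the Euler classes of the characters of $T/K$ that are non-trivial on $L$.

An object $M$ of $\cA(T)$ consists of graded $\cO_{\cF/K}$-modules $\phi^KM$ and compatible structure maps, which induce isomorphisms
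\begin{equation}\label{eq:qce}
\cE_{L/K}^{-1}\phi^KM\cong\cE_{L/K}^{-1}\cO_{\cF/K}\otimes_{\cO_{\cF/L}}\phi^LM\qquad(K\subseteq L).
\end{equation}
Kernels, cokernels and sums are computed levelwise. For a torsion $\cO_{\cF/K}$-module $P$, the object $f_K(P)$ vanishes at connected subgroups not contained in $K$, and satisfies $\phi^Kf_K(P)=P$ and $\Hom(M,f_K(P))=\Hom(\phi^KM,P)$. When $K=T$, any graded vector space is allowed.

Let $\cF$ denote the family of finite subgroups of the torus under consideration, and put $DE\cF_+=F(E\cF_+,S^0)$. The homology functor is given by
\[
\phi^K\pi_*^\cA(Z)=\pi_*^{T/K}(DE\cF_+\wedge\Phi^KZ).
\]
There is a convergent Adams spectral sequence $\Ext^{s,t}(\pi_*^\cA Z,\pi_*^\cA Z')\Rightarrow[Z,Z']^T_{t-s}$, and $\cA(T)$ has injective dimension $r$.

For any subgroup $K$, with identity component $K_0$, the \emph{stalk} $M_K$ is the summand of $\phi^{K_0}M$ cut out by the idempotent of the factor $H^*(B(T/K))$. It is an exact functor of $M$. We have
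\begin{equation}\label{eq:stalk}
\pi_*^\cA(Z)_K=\pi_*^{T/K}\big(DE(T/K)_+\wedge\Phi^KZ\big).
\end{equation}
To see this, pass to $T/K_0$, so that $K$ is finite. The idempotent cuts out the dual of the summand $E\langle K\rangle$ of $E\cF_+$. This summand has geometric isotropy $\{K\}$, and $\Phi^KE\langle K\rangle=E(T/K)_+$. Its dual is therefore contractible on the subgroups not containing $K$. There are no maps between distinct summands of $E\cF_+$, so the dual is $F(E\langle K\rangle,E\langle K\rangle)$, whose $K$-fixed points are $DE(T/K)_+$. This gives \eqref{eq:stalk}.

\begin{lemma}\label{lem:stalks}
An object of $\cA(T)$ whose stalks all vanish is zero.
\end{lemma}
\begin{proof}
Suppose that $M\ne0$, and take $K$ of maximal dimension with $\phi^KM\ne0$. Passing to $T/K$, we may assume $K=1$. Say that $m\in\phi^1M$ is supported on a subgroup $A$ if it is fixed by the idempotent of the set of finite subgroups of $A$. Every element is supported on $T$.

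Let $m$ be supported on $A$, with $\dim A>0$. By \eqref{eq:qce}, $m$ is killed by a product of Euler classes of characters $\chi_i$ that are non-trivial on $A_0$. This product has component $1$ at every finite subgroup contained in no $\ker\chi_i$. So $m$ is a finite sum of elements supported on the groups $A\cap\ker\chi_i$, which have smaller dimension.

By induction, every element is a finite sum of elements supported on finite groups, and hence of elements of stalks. So some stalk is non-zero.
\end{proof}

\end{document}
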